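\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{{\mathbf R}}
\newcommand{\p}{\partial}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[The monopolist's bunches reach the boundary]
{A short proof that the monopolist's bunches reach the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020: 35R35, 49N60, 91B41, 91B43.}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the structure theorem of McCann,
Rankin and Zhang for the monopolist's problem on a bounded convex domain in
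$\R^n$. According to this theorem, only the null product can be chosen by a set
of consumers of positive volume, every other bunch reaches the fixed boundary,
and the unbunched interior consumers form an open set on which the indirect
utility solves Poisson's equation. We replace the sweeping and disintegration
of measures, the boundary traces and the pointwise Hessians of the original
argument by two explicit competitors. One withdraws an open set of products
from the menu. The other is built from the resolvent of the Laplacian.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A monopolist who knows how tastes are distributed, but cannot observe the taste
of any one customer, must offer the same price menu to everybody. In the model
case of Rochet and Chon\'e \cite{RC98}, her best menu is found by solving
\begin{equation}\label{eq:monopolist}
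\begin{dcases}
\text{minimize } L[u]:=\int_\Omega\Big(\frac12|Du-x|^2+u\Big)\,dx\\
\text{over } \cU:=\{u:\overline\Omega\to[0,\infty)\ ;\
u\text{ is convex and lower semicontinuous}\},
\end{dcases}
\end{equation}
where $\Omega\subset\R^n$ is a nonempty bounded open convex set.

Here consumers $x$ are spread uniformly over $\Omega$. A product $y$ costs
$|y|^2/2$ to make and is worth $x\cdot y$ to consumer $x$. Facing prices $v$,
this consumer obtains utility $u(x)=\sup_y\,[x\cdot y-v(y)]$ by buying
$y=Du(x)$. He may also take the null product $y=0$ for free, so $u\ge0$. Up to
a constant, $L[u]$ is minus the monopolist's profit. Consumers who buy the same
product are said to be \emph{bunched}.

The problem goes back to Mussa and Rosen \cite{MR78} when $n=1$. For $n\ge2$,
Armstrong \cite{Arm96} found that on strictly convex domains a positive
fraction of consumers is always excluded from the market; see also Figalli, Kim
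and McCann \cite{FKM11}. Rochet and Chon\'e showed that bunching is a robust
phenomenon, and characterized the minimizer by sweeping conditions on its
bunches. The minimizer is Lipschitz, by a bound credited to Chon\'e in
\cite{CLR01}. It is $C^1$ in the interior \cite{RC98,CLR01}, and in fact
$C^{1,1}_{\rm loc}$ by an argument of Caffarelli and Lions published in
\cite{MRZ25}. McCann, Rankin and Zhang \cite[Theorem 1.1]{MRZ} then determined
how the bunches are arranged in every dimension. Their theorem underlies the
study of the planar free boundary in \cite{MRZ,CFZ26,MOR26}, and our purpose is
to give a simple proof of it.

\subsection{The structure theorem}

Let $u$ solve \eqref{eq:monopolist}. In \cite{MRZ} the gradient of $u$ is
extended to part of $\p\Omega$ as follows. The set
$\dom D^-u\subset\overline\Omega$ consists of the points where the minimal
convex extension of $u$ is differentiable, and the boundary points where both
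$\p\Omega$ and $u|_{\p\Omega}$ are differentiable. At the former, $D^-u$ is the
gradient. At the latter, the subdifferential is a possibly degenerate segment
normal to $\p\Omega$, and $D^-u$ is its inner endpoint. The only feature of
this boundary convention that we use is
\begin{equation}\label{eq:selection}
u(z)\ge u(x)+D^-u(x)\cdot(z-x)
\qquad\text{for } x\in\dom D^-u,\ z\in\overline\Omega .
\end{equation}
The \emph{leaf} through $x\in\dom D^-u$ is
\[
\tilde x:=\{z\in\dom D^-u\ ;\ D^-u(z)=D^-u(x)\}.
\]
Sorting leaves by the dimension of their affine hulls gives the sets
\[
\Omega_i:=\{x\in\dom D^-u\ ;\ \dim\tilde x=n-i\},\qquad i=0,\dots,n.
\]

\begin{theorem}[Exclusion, bunching and customization
{\cite[Theorem 1.1]{MRZ}}]\label{thm:main}
Let $\Omega\subset\R^n$ be bounded, open and convex, let $u$ solve
\eqref{eq:monopolist}, and let $Z:=\{x\in\overline\Omega\ ;\ u(x)=0\}$. Then
$\Omega\subset\dom D^-u=\Omega_0\cup\dots\cup\Omega_n$, and the following hold.
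\begin{enumerate}
\item The set $Z$ is closed and convex. Either $Z=\overline{\Omega_0}$ and $Z$
has positive volume, or $\Omega_0=\emptyset$, $Z\subset\p\Omega$ and
$\cH^{n-1}(Z)>0$.
\item For $1\le i\le n-1$, the set $\Omega_i$ is a union of leaves. On each of
them $u$ is affine, and the closure of each meets $\p\Omega$.
\item The set $\Omega_n\cap\Omega$ is open. On it $u$ is smooth, indeed real
analytic, and $\Delta u=n+1$.
\end{enumerate}
\end{theorem}

The other theorems of \cite{MRZ} are planar and conditional on boundary
regularity of $u$. We do not revisit them.

\subsection{The method and its antecedents}

The proof of (1) in \cite{MRZ} extends the localization technique of
\cite{RC98} to minimizers which need not be $C^1$ up to $\p\Omega$. This takes
a Lagrange multiplier, Strassen's theorem on martingale couplings \cite{Str65},
and a disintegration of the first variation over the leaves. A further
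martingale argument is needed to find the sign of the inner trace of
$(Du-x)\cdot\mathbf n$ on leaves of full dimension. For (2) and (3), both $u$
and its Legendre transform are perturbed by paraboloids at points of Alexandrov
second differentiability.

We use none of these tools, and rely instead on two inequalities. With $d$
denoting the distance to $\p\Omega$, Lemma \ref{lem:withdraw} gives
\begin{equation}\label{eq:intro-lower}
\int_{\{Du\in V\}}(\Delta u-n-1)\,d(x)\,dx\ge0
\qquad\text{for every open } V\subset\R^n\setminus\{0\},
\end{equation}
while Lemma \ref{lem:resolvent} gives
\begin{equation}\label{eq:intro-upper}
\Delta u\le n+1
\qquad\text{on the union of the leaves compactly contained in }\Omega .
\end{equation}
Since $\Delta u=0$ inside a leaf of positive volume, \eqref{eq:intro-lower}
excludes such leaves for nonzero products. Together the two inequalities force
equality in \eqref{eq:intro-upper} for nonzero products, and analyticity then
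reduces the leaves in question to points.

Inequality \eqref{eq:intro-lower} is what Rochet and Chon\'e's sweeping
conditions predict for the convex test function $-d$. Our contribution is to
notice that this one test function suffices, that it removes every boundary
term, and that the inequality follows from a single competitor. The use of a
resolvent to build a competitor in a variational inequality goes back to Brezis
and Stampacchia \cite{BS68}; for \eqref{eq:intro-upper} we localize it by
mixing in a supporting plane of $u$. Two further ingredients are borrowed. The
size of $Z$ is estimated with Armstrong's perturbation \cite{Arm96}, as in
\cite{FKM11,MRZ}. The idea of ruling out compact bunches by means of Poisson's
equation is from \cite{MRZ}, where the strong maximum principle plays the role
that analyticity plays here.

\subsection{Plan of the paper}

Section \ref{sec:vi} records the variational inequality and derives
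\eqref{eq:intro-lower}. Section \ref{sec:proof} establishes
\eqref{eq:intro-upper} and Theorem \ref{thm:main}. As in \cite{MRZ}, we start
from the known Lipschitz and interior $C^{1,1}$ bounds. Appendix \ref{sec:app}
reproves both, so that no earlier result on \eqref{eq:monopolist} is assumed.

\section{Variational inequalities and contact sets}\label{sec:vi}

From now on $u$ solves \eqref{eq:monopolist}. We write $|A|$ for the volume of
$A$ and $\mathbf n$ for the outer unit normal to $\p\Omega$, and set
\[
R:=\max_{x\in\overline\Omega}|x|,\qquad
d(x):=\dist(x,\p\Omega)\quad\text{for }x\in\overline\Omega .
\]
Because $\Omega$ is convex, $d$ is concave on $\overline\Omega$.

\begin{proposition}[Known regularity]\label{prop:known}
{\rm(a)} The minimizer $u$ is the restriction to $\overline\Omega$ of a convex
function on $\R^n$ with Lipschitz constant $2R$.
{\rm(b)} Moreover $u\in C^{1,1}_{\rm loc}(\Omega)$.
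\end{proposition}

We fix an extension as in (a) and call it $u$ also. Subsection \ref{ss:vi} does
not depend on (b), and will be used in the appendix to prove it.

\subsection{Variational inequalities}\label{ss:vi}

For a Lipschitz function $\phi$ on $\overline\Omega$, define
\[
L'(\phi):=\int_\Omega\big[(Du-x)\cdot D\phi+\phi\big]\,dx .
\]

\begin{lemma}[First variation]\label{lem:vi}
Let $\phi$ be Lipschitz on $\overline\Omega$.
\begin{enumerate}
\item[(i)] If $u+\phi\in\cU$, then $L'(\phi)\ge0$.
\item[(ii)] If $\phi=0$ on $\p\Omega$, then
$L'(\phi)=\int_\Omega[Du\cdot D\phi+(n+1)\phi]\,dx$.
\item[(iii)] If $\phi=(p-u)_+\le h$ with $p$ affine, and
$S:=\{x\in\overline\Omega\ ;\ u(x)<p(x)\}$, then
\[
L'(\phi)\le-\int_\Omega|D\phi|^2\,dx
+h\Big[(n+1)|S|+(|Dp|+R)\,\cH^{n-1}(S\cap\p\Omega)\Big].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $u+t\phi\in\cU$ for $0\le t\le1$, and $L'(\phi)$ is the derivative of
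$L[u+t\phi]$ at $t=0$. Next, for any $y\in\R^n$, the divergence theorem applied
to the field $\phi(x)(y-x)$ gives
\[
L'(\phi)=\int_\Omega\big[(Du-y)\cdot D\phi+(n+1)\phi\big]\,dx
+\int_{\p\Omega}\phi\,(y-x)\cdot\mathbf n\,d\cH^{n-1}.
\]
Taking $y=0$ proves (ii). Taking $y=Dp$ proves (iii), for then
$(Du-y)\cdot D\phi=-|D\phi|^2$ a.e.\ and $\phi$ vanishes off $S$.
\end{proof}

We also need two standard facts. First, let $w$ be convex and Lipschitz on
$\R^n$. Then $\Delta w$ is a nonnegative Radon measure on $\R^n$, so it has
finite mass on $\Omega$. If it has a density in $\Omega$, that density
therefore lies in $L^1(\Omega)$, and
\begin{equation}\label{eq:parts}
\int_\Omega Dw\cdot D\phi\,dx=-\int_\Omega\phi\,\Delta w\,dx
\qquad\text{for Lipschitz $\phi$ vanishing on }\p\Omega .
\end{equation}
To see this, extend $\phi$ by zero and mollify it.

Second, if a convex Borel set $S\subset\overline\Omega$ contains a point
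$x_0\in\Omega$, then
\begin{equation}\label{eq:cone}
d(x_0)\,\cH^{n-1}(S\cap\p\Omega)\le n|S| .
\end{equation}
Indeed, $S$ contains the cone with vertex $x_0$ over $S\cap\p\Omega$. This cone
has volume $\frac1n\int_{S\cap\p\Omega}(x-x_0)\cdot\mathbf n\,d\cH^{n-1}$, and
$(x-x_0)\cdot\mathbf n\ge d(x_0)$.

\subsection{Contact sets and the withdrawal of products}

For $y\in\R^n$ define the price, supporting plane and contact set
\begin{gather*}
v(y):=\max_{x\in\overline\Omega}\,[x\cdot y-u(x)],\qquad
\ell_y(x):=x\cdot y-v(y),\\
F_y:=\{x\in\overline\Omega\ ;\ u(x)=\ell_y(x)\}.
\end{gather*}
Then $v$ is continuous, $\ell_y\le u$ on $\overline\Omega$, and $F_y$ is compact
and convex. We have $\min_{\overline\Omega}u=0$, since otherwise subtracting a
constant would lower $L$. Hence $\ell_0=0$ and $F_0=Z$. As $u$ is
differentiable in $\Omega$,
\begin{equation}\label{eq:fibre}
F_y\cap\Omega=\{x\in\Omega\ ;\ Du(x)=y\}.
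\end{equation}

Contact sets and leaves are essentially the same. If $y=D^-u(x)$, then
\eqref{eq:selection} and \eqref{eq:fibre} give
\begin{equation}\label{eq:leaf}
F_y\cap\Omega\subset\tilde x\subset F_y,
\qquad\text{and}\qquad
\overline{\tilde x}=F_y\ \text{ if } x\in\Omega .
\end{equation}
The last equality holds because the half-open segment $[x,z)$ lies in
$F_y\cap\Omega$ whenever $x\in F_y\cap\Omega$ and $z\in F_y$.

Our first competitor lowers $u$ by $\epsilon d$, but never below the utility
that consumers would retain if the products in a set $V$ were withdrawn.

\begin{lemma}[Withdrawing an open set of products]\label{lem:withdraw}
For every open $V\subset\R^n\setminus\{0\}$,
\[
\int_{\{x\in\Omega\,;\,Du(x)\in V\}}(\Delta u-n-1)\,d(x)\,dx\ge0 .
\]
\end{lemma}

\begin{proof}
The set $K:=\overline{B_{2R}(0)}\setminus V$ is compact and contains $0$. Thus
$g:=\max_{y\in K}\ell_y$ is convex and Lipschitz, with $0\le g\le u$ on
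$\overline\Omega$. By \eqref{eq:fibre}, a point $x\in\Omega$ satisfies
$g(x)=u(x)$ exactly when $Du(x)\in K$. Since $|Du|\le2R$, this means that
\[
\{x\in\Omega\ ;\ g(x)<u(x)\}=\{x\in\Omega\ ;\ Du(x)\in V\}.
\]
For $\epsilon>0$, concavity of $d$ shows that
\[
w:=\max\{u-\epsilon d,\ g\}
\]
belongs to $\cU$. The difference $w-u=-\min\{\epsilon d,u-g\}$ is Lipschitz and
vanishes on $\p\Omega$. So Lemma \ref{lem:vi}(i)--(ii) and \eqref{eq:parts}
yield
\[
0\le\frac{L'(w-u)}{\epsilon}
=\int_\Omega(\Delta u-n-1)\,\min\Big\{d,\frac{u-g}{\epsilon}\Big\}\,dx .
\]
As $\epsilon\downarrow0$, the minimum increases to $d\,1_{\{g<u\}}$. Since
$\Delta u\in L^1(\Omega)$, dominated convergence finishes the proof.
\end{proof}

\section{Proof of the structure theorem}\label{sec:proof}

The inclusion $\Omega\subset\dom D^-u$ follows from Proposition
\ref{prop:known}(b). By their definition, the $\Omega_i$ are unions of leaves
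and partition $\dom D^-u$. We take the three remaining assertions in the order
(1), (3), (2).

\subsection{Point 1: the exclusion region}

\begin{lemma}[Size of the zero set]\label{lem:zero}
If $Z$ meets $\Omega$ then $|Z|>0$. Otherwise $\cH^{n-1}(Z)>0$.
\end{lemma}

\begin{proof}
For $h>0$ put $\phi:=(h-u)_+$ and $S_h:=\{x\in\overline\Omega\ ;\ u(x)<h\}$.
Armstrong's competitor $(u-h)_+=u+\phi-h$ lies in $\cU$, so
$0\le L'(\phi-h)=L'(\phi)-h|\Omega|$. Lemma \ref{lem:vi}(iii) with $p\equiv h$
now gives
\[
|\Omega|\le(n+1)|S_h|+R\,\cH^{n-1}(S_h\cap\p\Omega).
\]
The sets $S_h$ decrease to $Z$ as $h\downarrow0$, so the same inequality holds
with $Z$ in place of $S_h$. Consequently $|Z|=0$ forces
$\cH^{n-1}(Z\cap\p\Omega)>0$, and then $Z\cap\Omega=\emptyset$ by
\eqref{eq:cone}. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $y\neq0$. Apply Lemma \ref{lem:withdraw} with $V=B_\delta(y)$ and let
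$\delta\downarrow0$. By \eqref{eq:fibre} and dominated convergence,
\[
0\le\int_{F_y\cap\Omega}(\Delta u-n-1)\,d(x)\,dx=-(n+1)\int_{F_y}d(x)\,dx .
\]
Here we used that $u$ is affine on the convex set $F_y$, whose boundary has
zero volume. Hence $|F_y|=0$ for all $y\ne0$.

If $x\in\Omega_0$, the convex set $F_{D^-u(x)}\supset\tilde x$ has dimension
$n$ and so has positive volume. Therefore $D^-u(x)=0$, $x\in Z$ and $|Z|>0$.

If $Z$ misses $\Omega$, it follows that $\Omega_0=\emptyset$, while
$\cH^{n-1}(Z)>0$ by Lemma \ref{lem:zero}. If instead $x\in Z\cap\Omega$, then
$|Z|>0$ by the same lemma, and $\overline{\tilde x}=Z$ by \eqref{eq:leaf}. Thus
$\tilde x\subset\Omega_0\subset Z$, and taking closures gives
$Z=\overline{\Omega_0}$.
\end{proof}

\subsection{Point 3: the customization region}

The continuous function
\[
m(y):=\min_{\p\Omega}\,(u-\ell_y)\ge0
\]
is positive exactly when $F_y\subset\Omega$. Our second competitor bounds
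$\Delta u$ from above wherever such a product is bought.

\begin{lemma}[Laplacian bound on compactly contained leaves]
\label{lem:resolvent}
We have $\Delta u\le n+1$ a.e.\ on the open set
$\{x\in\Omega\ ;\ m(Du(x))>0\}$.
\end{lemma}

\begin{proof}
For $\tau>0$, the fundamental solution of $1-\tau\Delta$ on $\R^n$ is
\[
G_\tau(z):=\int_0^\infty(4\pi t)^{-n/2}e^{-|z|^2/4t}\,e^{-t/\tau}\,
\frac{dt}{\tau},
\]
a probability density with $\int|z|^2G_\tau\,dz=2n\tau$. Hence
$u_\tau:=G_\tau*u$ is convex and Lipschitz on $\R^n$, and with
$A:=2R\sqrt{2n}$ it satisfies
\begin{equation}\label{eq:resolvent}
\tau\Delta u_\tau=u_\tau-u,\qquad |u_\tau-u|\le A\sqrt\tau .
\end{equation}
In particular, the distribution $\Delta u_\tau$ is a continuous function.

Fix $y$ with $m(y)>0$, take $\tau$ so small that $\eta:=A\sqrt\tau/m(y)<1$, and
define the convex Lipschitz function
\[
w:=(1-\eta)u_\tau+\eta\,\ell_y-(n+1)\tau .
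\]
By \eqref{eq:resolvent},
\begin{align}
w-u&=(1-\eta)(u_\tau-u)-(n+1)\tau-\eta(u-\ell_y)\label{eq:first}\\
&=\tau(\Delta w-n-1)-\eta(u-\ell_y).\label{eq:second}
\end{align}
On $\p\Omega$, \eqref{eq:first} gives $w-u<A\sqrt\tau-\eta\,m(y)=0$. In
$\Omega$, \eqref{eq:second} shows that $\Delta w>n+1$ wherever $w>u$.

Let $\phi:=(w-u)_+$. It vanishes on $\p\Omega$, and $u+\phi=\max\{u,w\}\in\cU$.
Also $Du\cdot D\phi=Dw\cdot D\phi-|D\phi|^2$ a.e. Lemma \ref{lem:vi}(i)--(ii)
and \eqref{eq:parts} therefore give
\[
0\le L'(\phi)=\int_\Omega(n+1-\Delta w)\,\phi\,dx-\int_\Omega|D\phi|^2\,dx
\le-\int_\Omega|D\phi|^2\,dx .
\]
So $\phi=0$, that is, $w\le u$ in $\Omega$. On $F_y$, where $u=\ell_y$,
identity \eqref{eq:second} now yields $(1-\eta)\Delta u_\tau=\Delta w\le n+1$.

Choosing $y=Du(x)$, we have proved that
\[
\Delta u_\tau(x)\le\frac{n+1}{1-A\sqrt\tau/m(Du(x))}
\qquad\text{if } x\in\Omega \text{ and } m(Du(x))>A\sqrt\tau .
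\]
As $\tau\downarrow0$, the right side tends to $n+1$ locally uniformly on
$\{m(Du)>0\}$, while $\Delta u_\tau\to\Delta u$ in distributions. The lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Consider the open sets
\[
V:=\{y\neq0\ ;\ m(y)>0\},\qquad U:=\{x\in\Omega\ ;\ Du(x)\in V\}.
\]
The function $(\Delta u-n-1)\,d$ is nonpositive a.e.\ on $U$ by Lemma
\ref{lem:resolvent}, and has nonnegative integral over $U$ by Lemma
\ref{lem:withdraw}. Hence $\Delta u=n+1$ in $U$. Thus $u-\frac{n+1}{2n}|x|^2$
is harmonic, and $u$ is real analytic, in $U$. It remains to show that
\begin{equation}\label{eq:U}
U=\Omega_n\cap\Omega .
\end{equation}

Let $x\in U$ and $y=Du(x)$. Then $F_y\subset\Omega$, so $F_y\subset U$ by
\eqref{eq:fibre}. Suppose some line meets $F_y$ in a segment of positive
length. Along this line, $u-\ell_y$ is analytic near an endpoint of the segment
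and vanishes on one side of that endpoint. It then vanishes on the other side
too, which is absurd. So $F_y=\{x\}$ and $x\in\Omega_n$.

Conversely, let $x\in\Omega_n\cap\Omega$ and $y=Du(x)$. Then $F_y=\{x\}$ by
\eqref{eq:leaf}, so $m(y)>0$. Moreover $y\ne0$, since $F_0=Z$ has positive
volume if it meets $\Omega$. Hence $x\in U$.
\end{proof}

\subsection{Point 2: bunches reach the fixed boundary}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $x\in\Omega_i$ with $1\le i\le n-1$, and let $y=D^-u(x)$. By
\eqref{eq:leaf}, $u$ agrees with the affine function $\ell_y$ on $\tilde x$. If
$x\in\p\Omega$ there is nothing more to prove, so suppose $x\in\Omega$. Then
$F_y=\overline{\tilde x}$ meets $\Omega$ and has zero volume, whence $y\neq0$ by
Lemma \ref{lem:zero}. But $x\notin U$ by \eqref{eq:U}. Therefore $m(y)=0$,
which says that $\overline{\tilde x}=F_y$ meets $\p\Omega$.
\end{proof}

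\begin{remark}[Which products are bunched]
We also recover the observation of \cite{MRZ} that a nonzero product $y$ bought
by more than one consumer in $\Omega$ lies on the boundary of $Du(\Omega)$. By
Theorem \ref{thm:main}, $F_y$ contains a point $x_1\in\p\Omega$. Let $\nu$ be an
outer normal to $\Omega$ at $x_1$. If $Du(z)=y+t\nu$ for some $z\in\Omega$ and
$t>0$, monotonicity of subgradients gives $\nu\cdot(z-x_1)\ge0$, which is
impossible.
\end{remark}

\appendix
\section{The known Lipschitz and interior estimates}\label{sec:app}

Neither part of Proposition \ref{prop:known} is new. For (a) we discard the
products sold at a loss, which is the idea of \cite[Lemma A.1]{MRZ}. For (b) we
follow the argument of Caffarelli and Lions presented in \cite[\S2]{MRZ25},
using \eqref{eq:cone} to control the boundary term.

\begin{proof}[Proof of Proposition \ref{prop:known}(a)]
For affine $\ell$, let $c(\ell):=\ell(0)+\frac12|D\ell|^2$. If $\ell$ is tangent
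to a function $w$ at $x$, then the integrand of $L[w]$ at $x$ equals
$\frac12|x|^2+c(\ell)$. Let $\cA$ be the set of affine $\ell$ satisfying
\[
\ell\le u\ \text{ on }\overline\Omega,\qquad
\max_{\overline\Omega}\ell\ge0,\qquad c(\ell)\le0 .
\]
It contains $0$. Each $\ell\in\cA$ has $\frac12|D\ell|^2\le-\ell(0)\le R|D\ell|$,
so $|D\ell|\le2R$ and $\cA$ is compact. Thus $w:=\max_{\ell\in\cA}\ell$ is convex
and $2R$-Lipschitz on $\R^n$, with $0\le w\le u$ on $\overline\Omega$.

Suppose $u$ and $w$ are differentiable at $x\in\Omega$, with tangents $\ell$ and
$\ell'$ respectively. Then $\ell'\in\cA$. If $\ell\in\cA$, then $w(x)=u(x)$ and
$\ell'=\ell$. If not, then $c(\ell)>0\ge c(\ell')$. Since
$L[u]\le L[w]<\infty$, the first case occurs for a.e.\ $x$. So $u=w$ in $\Omega$
by continuity. On $\p\Omega$, lower semicontinuity gives $u\le w$, and hence
$u=w$ there as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:known}(b)]
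Fix $x_0\in\Omega$, an affine function $\ell$ supporting $u$ at $x_0$, and
$0<r<d(x_0)/4$. Let $h$ be the maximum of $u-\ell$ on $\overline{B_r(x_0)}$. We
claim that
\begin{equation}\label{eq:quadratic}
h\le4^{n+3}Cr^2,\qquad\text{where } C:=n+1+5nR/d(x_0).
\end{equation}
This bounds the second difference quotients of the convex function $u$ locally
uniformly, and so gives $u\in W^{2,\infty}_{\rm loc}(\Omega)
=C^{1,1}_{\rm loc}(\Omega)$.

We may assume $h>0$. By convexity the maximum is attained at a point $x_0+re$
with $|e|=1$. Put $t(x):=(x-x_0)\cdot e$. Any subgradient of $u-\ell$ at this
point is an outer normal to the ball, hence of the form $\lambda e$, and
comparison with $x_0$ shows $\lambda\ge h/r$. Thus $u-\ell\ge ht/r$ where
$t\ge r$. Since also $u\ge\ell$, the affine function
\[
p:=\ell+\frac{h}{2r}(t+r)
\]
lies below $u$ where $|t|\ge r$. So the convex set
$S:=\{x\in\overline\Omega\ ;\ u(x)<p(x)\}$ lies in the slab $\{|t|<r\}$, and
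$\phi:=(p-u)_+$ satisfies $\phi\le h$ and $\phi(x_0)=h/2$. By part (a),
$h\le4Rr$ and so $|Dp|\le4R$. As $u+\phi\in\cU$, Lemma \ref{lem:vi}(i) and (iii)
combine with \eqref{eq:cone} to give
\[
\int_\Omega|D\phi|^2\,dx\le Ch|S| .
\]

Now let $z\in S':=\frac12(x_0+S)$. Concavity of $p-u$ and of $d$ gives
$\phi(z)\ge h/4$ and $d(z)>2r$. The segment from $z$ to $z+2re$ therefore lies
in $\Omega$. It ends outside the slab, where $\phi=0$. Integrating along these
segments and applying the Cauchy--Schwarz inequality,
\[
\frac h4\,2^{-n}|S|\le\int_{S'}\big[\phi(z)-\phi(z+2re)\big]\,dz
\le2r\int_S|D\phi|\,dx\le2r\sqrt{Ch}\,|S| .
\]
Since $S$ contains a neighbourhood of $x_0$, we have $|S|>0$, and
\eqref{eq:quadratic} follows.
\end{proof}

\end{document}
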